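# Bound States and Pair Production in the Exact Sine-Gordon Breather Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Dirac field with mass $g\cos(\phi/2)$, where $\phi$ is an exact sine-Gordon breather of arbitrary frequency. Rout and Altschul argued heuristically that such a background supports no stationary fermion states, and radiates, unless the coupling is supersymmetric. We prove that the pair production rate vanishes if and only if $g=0$ or $g=\pm1$. When $g$ is not an integer, or $g=\pm2$, we prove that there is no bound state at any quasienergy and that every wave packet escapes in the time average. For these couplings we also determine the exponential falloff of the emitted spectrum. For integers $|g|\geq3$ we bound the number of bound states but do not exclude them. No expansion in the coupling or the amplitude is used. The obstruction comes from a point of complex spacetime where two curves of poles of the potential cross.

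## 1 Introduction

A classical field that varies in time can create quanta of the fields coupled to it. Solitons are a natural setting for this effect, since even a static soliton reorganizes the fermion spectrum and can bind zero modes [2]. When the soliton oscillates, each bound level is coupled to the continuum through the harmonics of the motion. One then wants to know whether any level survives, and whether the Dirac sea itself radiates.

These questions have mostly been studied numerically or perturbatively. There are calculations of the instantaneous spectrum of a sine-Gordon kink-antikink pair [3], of fermion production by oscillons [4], and of escape and pair emission from wobbling kinks [5, 6]. On the other hand, some oscillating potentials are exactly transparent and carry permanent bound states [7, 8]. Thus the mere availability of open channels does not imply radiation.

Rout and Altschul [1] posed the problem for the sine-Gordon breather. They simulated a substitute background made of step functions. For the breather itself they argued that the high Fourier modes should be excited unless a conservation law forbids it, as in the supersymmetric theory [9]. That argument leaves open cancellations at special couplings, frequencies or quasienergies.

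Here we treat the true breather, with frequency $0<\alpha<1$ and inverse width $\beta=\sqrt{1-\alpha^2}$. The following statements hold for every $\alpha$.

**I.** If $g\notin\mathbb Z$ or $g=\pm2$, there is no bound state at any quasienergy. If $|g|\geq3$ is an integer, there are at most $8(2|g|-3)$. Every state orthogonal to the bound states leaves every bounded region, in the time average.

**II.** If $g\notin\mathbb Z$ or $g=\pm2$, a nonzero steady state with finitely many incoming waves has infinitely many outgoing waves. Their amplitudes $c_n^\pm$ at energies $E_n$ obey
$$\limsup_{|n|\to\infty}\left(|c_n^+|+|c_n^-|\right)^{1/|E_n|}\geq e^{-\pi/2\beta},$$
with equality whenever the quasienergy is not a threshold.

**III.** The pair production rate vanishes if and only if $g\in\{0,\pm1\}$.

Transparency at $g=\pm1$ is known [7, 8]; the new part of III is the converse. Several ideas behind the proof also have precedents. Complex poles were used to show that perturbations destroy the bosonic breather [10, 11], and analyticity arguments have established ionization in driven Schrödinger models [12]. The absence of logarithms at a pole is a familiar integrability condition [13], and the branching of solutions along complex characteristics goes back to Leray [14].

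In section 2 we set up the problem and record the supersymmetric solutions. Sections 3 and 4 continue the Dirac equation to complex spacetime and analyze it where its poles cross. Section 5 connects this analysis to the Fourier modes and proves I and the inequality in II. Section 6 completes II and proves III, and section 7 gives our conclusions.

## 2 Breather Solitons

The breathers of $\ddot\phi-\phi''+\sin\phi=0$ are
$$\phi=4\tan^{-1}\frac{\beta\sin\alpha t}{\alpha\cosh\beta x}.\tag{1}$$
In the notation of [1], $\phi=\pi\phi_b$ and $b=\alpha/\beta$. We write $\psi=(R,L)$ for the chiral components, which are $\psi_1\pm i\psi_2$ in the basis used there. The Dirac equation is
$$(\partial_t+\partial_x)R=-VL,\qquad(\partial_t-\partial_x)L=VR,\tag{2}$$
$$V=g\cos\frac\phi2=g\left(1-\frac{2\beta^2\sin^2\alpha t}{D}\right),\qquad D=\alpha^2\cosh^2\beta x+\beta^2\sin^2\alpha t.$$
The case $g=0$ is free, and $L\to-L$ reverses the sign of $g$, so we take $g>0$.

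The potential has period $T=\pi/\alpha$. A solution has real *quasienergy* $\epsilon$ if $\psi(x,t+T)=e^{-i\epsilon T}\psi(x,t)$. It is a *bound state* if it is also nonzero and square integrable in $x$.

The supersymmetric coupling is $g=1$. There the sine-Gordon equation shows directly that
$$\left(\dot\phi-\phi',\;2\sin\tfrac\phi2\right)\quad\text{and}\quad\left(-2\sin\tfrac\phi2,\;\dot\phi+\phi'\right)$$
solve (2). They are bound states with quasienergy $\alpha$.

The scattering solutions at $g=1$ are a special case of the construction in [8]. Put $x^\pm=(t\pm x)/2$ and
$$\zeta_{1,2}=\beta\mp i\alpha,\qquad y_{1,2}=e^{-\beta x\pm i\alpha t},\qquad C_{ij}=\frac{1+y_iy_j}{\zeta_i^{-1}+\zeta_j^{-1}}.$$
Using $\partial_-C_{ij}=y_iy_j$ and $\partial_+C_{ij}=-\zeta_i\zeta_jy_iy_j$, one checks that
$$\psi_\zeta=e^{x^-/\zeta-\zeta x^+}\left[\binom1\zeta-\sum_{i,j}\binom1{\zeta_i}\frac{y_i(C^{-1})_{ij}y_j}{\zeta^{-1}+\zeta_j^{-1}}\right]\tag{3}$$
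solves (2) with potential $1-\sum y_i(C^{-1})_{ij}\zeta_jy_j$. Since $\det C=-y_1y_2D/\beta^2$, this sum evaluates to $2\beta^2\sin^2\alpha t/D$, so the potential is $\cos(\phi/2)$.

For imaginary $\zeta\neq0$ the exponential in (3) is a plane wave, and the bracket tends to constants as $x\to\pm\infty$. There is therefore no reflection and no change of energy at $g=1$.

## 3 Dirac Equation in the Complexified Background

Let $x$ and $t$ be complex, with imaginary parts $\xi$ and $s$. The poles of $V$ lie on $\alpha\cosh\beta x=\pm i\beta\sin\alpha t$. Comparing real parts shows that there are none in the convex tube
$$\mathcal T=\left\{|\xi|<\pi/2\beta,\quad\beta|\sinh\alpha s|<\alpha\cos\beta\xi\right\}.$$

We work near the boundary point $P=(i\pi/2\beta,0)$. With $\hat x=x-i\pi/2\beta$, $S=\alpha\sinh\beta\hat x$ and $\Sigma=\beta\sin\alpha t$,
$$e^{i\phi/2}=\frac{S+\Sigma}{S-\Sigma},\qquad V=g\,\frac{S^2+\Sigma^2}{S^2-\Sigma^2}.\tag{4}$$
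In the null coordinates $\hat x^\pm=(t\pm\hat x)/2$, the two pole curves through $P$ are $\hat x^\mp=h(\hat x^\pm)$. Here $h(y)=y^3/12+\cdots$ is real and odd.

Böttcher's theorem [15] gives a local coordinate $\varphi$ with $\varphi(h(y))=\varphi(y)^3$, unique up to sign. By uniqueness it is real and odd, and we take $\varphi'(0)>0$. Set $u=\varphi(\hat x^-)$ and $w=\varphi(\hat x^+)$.

A change of null coordinates preserves the form of (2) if $R$, $L$ and $V$ are multiplied by the appropriate square roots of Jacobians. Keeping the same letters, we obtain
$$\partial_wR=-VL,\qquad\partial_uL=VR,\qquad V=\frac{N(u,w)}{\rho_1\rho_2},\tag{5}$$
where $\rho_1=u-w^3$, $\rho_2=w-u^3$, and $N=O(|u|^2+|w|^2)$ is holomorphic. Near $P$ the tube has two useful properties:

- It contains the points with $\operatorname{Im}u>K|\operatorname{Im}w|^3$ and $-\operatorname{Im}w>K|\operatorname{Im}u|^3$, for some constant $K$.
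- For real $a,b$, it contains $(ia,-ib)$ exactly when $a>b^3$ and $b>a^3$.

The reflection $(u,w)\to(-w,-u)$, $R\leftrightarrow L$ preserves (5) and the tube, and exchanges the two curves.

We use two classical continuation principles. Both follow by integrating along characteristics and applying Picard iteration (see, for example, [16]).

**(a)** Let $\ell$ and $\gamma$ be paths in the $u$ and $w$ planes, with $V$ holomorphic on the square $\ell\times\gamma$. A solution that continues from one corner along the two adjacent edges continues over the whole square.

**(b)** Let $z$ and $\tau$ be the difference and sum of two null coordinates. Suppose a solution is holomorphic near a $\tau$ disc of radius $d_0$ at fixed $z$. Then it continues along any $z$ path of length $d<d_0$, on the disc of radius $d_0-d$, provided $V$ is holomorphic on the shrinking discs. The supremum of $\max(|R|,|L|)$ grows by at most the factor $\exp\int\sup|V|\,|dz|$.

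Consider first a point of $\rho_1=0$ other than $P$. Use the null coordinates $u$ and $v=w^3$, with $z=u-v$ and $\tau=u+v$. Let
$$J=\frac{d\hat x^-}{du}\frac{d\hat x^+}{dv},\qquad Q=\tfrac12\sqrt J\,e^{i\phi/2}.$$
The potential in these coordinates is $g(Q+J/4Q)$, and the sine-Gordon equation becomes
$$(\partial_z^2-\partial_\tau^2)\ln Q=Q^2-\frac{J^2}{16Q^2}.$$
By (4), $Q$ has a simple pole, so $\ln Q=-\ln z+\sum_{j\ge0}\kappa_j(\tau)z^j$. The orders $z^{-2}$, $z^{-1}$ and $z$ give $e^{2\kappa_0}=1$ and $\kappa_1=\kappa_3=0$. Absorbing an overall sign into $L$,
$$V=\frac gz+V_1z+V_2z^2+\cdots,\qquad V_2=\frac g4\,\partial_zJ\Big|_{z=0}.\tag{6}$$
Because $\hat x^+$ is a regular coordinate function of $w=v^{1/3}$, the coefficient $V_2$ is meromorphic in $w$, with a pole of order exactly five at $w=0$.

For $\Psi_\pm=R\pm L$ the Dirac equation now reads
$$(z\partial_z\mp g)\Psi_\pm=z\left[\pm\left(V-\frac gz\right)\Psi_\pm+\partial_\tau\Psi_\mp\right].\tag{7}$$

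Let $\psi$ be a solution holomorphic in $\mathcal T$. Take the point $(u,w)=(i\lambda^3,-i\lambda)$, with $\lambda>0$ small and $\tau$ coordinate $\tau_0$. The boundary of $\mathcal T$ is smooth there. The curve $z=0$ is tangent to it, since the curve never enters $\mathcal T$, while the ray $z=i\varrho$ enters transversally.

Hence $\mathcal T$ contains the disc $z=i\varrho$, $|\tau-\tau_0|\leq100\varrho$ for small $\varrho$. By (b), $\psi$ continues three turns around $z=0$ in either direction, and then radially toward it, with $\psi=O(|z|^{-g})$. Let $m$ denote continuation once counterclockwise around $z=0$.

If a solution is $O(|z|^\nu)$, Cauchy's estimate makes the right side of (7) $O(|z|^{\nu+1})$ on a slightly smaller disc. Integrating (7) around a circle, inward from $|z|=\varrho$, or outward from $z=0$ gives, respectively:

1. $(m-e^{\pm2\pi ig})\Psi_\pm=O(|z|^{\nu+1})$.
2. $\Psi_+=O(|z|^{\nu'})$ for every $\nu'<\min(g,\nu+1)$.
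3. $\Psi_-=O(|z|^{\nu+1})$, provided $\nu>-g$.

By 1 and 2, the solution $\chi=(m-e^{-2\pi ig})\psi$ is $O(|z|^\nu)$ for some $\nu>-g$. Finitely many applications of 2 and 3 raise $\nu$ above $g-1$. Then 1 and 3 give $(m-e^{2\pi ig})\chi=o(|z|^g)$.

A solution that is $o(|z|^g)$ vanishes. Indeed, (b) bounds its growth from $z'$ out to $z$ by $C|z/z'|^g$, and we may let $z'\to0$. We have proved
$$\left(m^2-2\cos(2\pi g)\,m+1\right)\psi=0,\qquad\psi=O(|z|^{-g})\ \text{on each sheet}.\tag{8}$$

## 4 Monodromy at the Crossing Point

A typical solution in $\mathcal T$ may also be singular on the characteristics $u=0$ and $w=0$. We call a solution *regular* if it is holomorphic in $\mathcal T$ and, for all small $r>0$, extends holomorphically to neighborhoods of the four points
$$(u,w)=(0,\pm r),\quad(\pm r,0).$$
Let $\mathcal F$ be the vector space of regular solutions. Section 5 will show that it contains every bound state. Here we determine how large it can be.

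Take $\psi\in\mathcal F$, fix $r$, let $\varepsilon>0$ be sufficiently small, and put $\lambda=\varepsilon^4$. We first show that on the line $w=-i\lambda$, the only singularity in the disc $|u|<\varepsilon^3$, on any sheet, is $u_*=i\lambda^3$.

Let $\gamma$ run horizontally from $r-i\varepsilon$ to $-i\varepsilon$, and then vertically to $-i\lambda$. Put $u_1=i\varepsilon^2$. The edge $\{u_1\}\times\gamma$ lies in $\mathcal T$. By regularity, $\psi$ is also holomorphic near $\{|u|<2\varepsilon^2\}\times\{r-i\varepsilon\}$.

The image $\gamma^3$ is a simple arc of decreasing modulus. It enters the disc $|u|<2\varepsilon^2$ just below the positive real axis, spirals clockwise to $i\varepsilon^3$, and descends to $u_*$. Its complement in that disc is simply connected and contains $u_1$. For a path $\ell$ in this complement, $\rho_1\neq0$ on $\ell\times\gamma$. Also $\rho_2\neq0$ there, because $|u|^3<8\varepsilon^6<|w|$.

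Principle (a) therefore continues $\psi$, on the line $w=-i\lambda$, to the slit disc
$$\Delta=\{|u|<\varepsilon^3\}\setminus i[\lambda^3,\varepsilon^3).$$
The open slit lies in $\mathcal T$. Since $\gamma^3$ avoids the open first quadrant, this continuation agrees with the original $\psi$ on the right bank of the slit. It thus covers one clockwise turn around $u_*$.

It also extends across the left bank. The construction has made $\psi$ holomorphic near $\{0\}\times[-i\varepsilon,-i\lambda]$ and near $\{|u|<\varepsilon^3\}\times\{-i\varepsilon\}$. Replace the vertical segment by a nearby arc with the same endpoints, whose cube bows to the right of the slit. Applying (a) from the corner $(0,-i\varepsilon)$ then covers paths that reach the slit from the left.

Starting instead from $-r-i\varepsilon$ gives the mirror image, which covers one counterclockwise turn. We now have two consecutive sheets $\psi_0,\psi_1$ over $\Delta$, each extending across both banks. Define the others by
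$$\psi_{k+1}-2\cos(2\pi g)\,\psi_k+\psi_{k-1}=0.$$
By (8), consecutive sheets join correctly near $u_*$, and therefore along the whole slit. So $\psi$ continues to the universal cover of the disc punctured at $u_*$, as claimed. Reflection gives the same statement in $w$ on the line $u=i\lambda$.

Let $\mathcal D$ be the annulus with radii $\lambda/2$ and $2\lambda$. The potential is holomorphic on $\mathcal D\times\mathcal D$. Applying (a) from $(i\lambda,-i\lambda)$ continues $\psi$ to the universal cover of this product.

The monodromies $m_1$ in $u$ and $m_2$ in $w$ commute, and each satisfies the quadratic relation (8) on $\psi$. They therefore generate from $\psi$ a finite-dimensional space $\mathcal E$ of solutions. Every $\chi\in\mathcal E$ has a unique decomposition
$$\chi=\rho_1^{-g}(F_1+\Lambda F_2),\qquad\Lambda=\begin{cases}\rho_1^{2g},&2g\notin\mathbb Z,\\ \ln\rho_1,&2g\in\mathbb Z,\end{cases}\tag{9}$$
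with $F_1$ and $F_2$ single-valued in $u$.

Fix an integer $n_0>2g+1$, and take $\chi=\psi$ and $w=-i\lambda'$ with $\lambda'$ near $\lambda$. The continuation above and the bound in (8) show that $\rho_1^{n_0}F_j$ is holomorphic for $|u|<2\lambda$. Its negative Laurent coefficients in $u$ are holomorphic in $w$ and vanish on a segment, so they vanish for all $w$ on the cover. This property is preserved by $m_1$ and $m_2$, and so holds throughout $\mathcal E$. The same is true with $u$ and $w$ exchanged.

For an eigenvector of $m_1$, only one term occurs in (9). Consequently any joint eigenvector of $m_1$ and $m_2$ has the form
$$\chi=\rho_1^{\nu_1}\rho_2^{\nu_2}H,\qquad\nu_j\in\pm g+\mathbb Z,\tag{10}$$
where the Laurent series of $H$ has no negative powers of either variable. Thus $H$ is holomorphic at $P$.

Suppose $H\neq0$, and let $H_n=(H_n^R,H_n^L)$ be its lowest nonzero homogeneous part. Rescale $(u,w)\to(\delta u,\delta w)$, with $(u,w)$ near $(1,1)$. By (5), the rescaled potential $\delta V(\delta u,\delta w)$ tends to zero as $\delta\to0$. The limit $u^{\nu_1}w^{\nu_2}H_n$ therefore solves the massless equation:
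$$\partial_w\left(w^{\nu_2}H_n^R\right)=0,\qquad\partial_u\left(u^{\nu_1}H_n^L\right)=0.\tag{11}$$
These equations force $H_n=0$ unless $\nu_1$ or $\nu_2$ is a nonpositive integer. If $\psi\neq0$, however, the commuting operators $m_1,m_2$ have a joint eigenvector in $\mathcal E$. We conclude that $\mathcal F=0$ when $g$ is not an integer.

Now let $g\geq2$ be an integer. Let $\mathcal M$ be the space of solutions meromorphic at $P$, with poles only on the two curves. At a generic point of $\rho_1=0$, equation (7) allows a pole of order at most $g$. Write
$$\Psi_+=\sum_{k\ge0}A_kz^{k-g},\qquad\Psi_-=\sum_{k\ge0}B_kz^{k-g}.$$
With a dot now denoting $\partial_\tau$, we get $A_0=0$ and
$$kB_k=\dot A_{k-1}-\sum_{j\geq1}V_jB_{k-1-j},\qquad(k-2g)A_k=\dot B_{k-1}+\sum_{j\geq1}V_jA_{k-1-j}.\tag{12}$$
All coefficients with $k<2g$ are determined by $B_0$. At $k=2g$ the right side of the second equation must vanish. This is a linear differential equation $\mathcal LB_0=0$, and we need to show that it is nontrivial.

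Give $\partial_\tau$ weight one and $V_j$ weight $j+1$, so that $\mathcal L$ has weight $2g$. If all $V_j$ with even $j$ vanished, then for $k<2g$ only even $B_k$ and odd $A_k$ would occur, and $\mathcal L$ would be zero. Every term therefore contains some $V_j$ with even $j\geq2$, or a derivative of one. Hence
$$\mathcal L=\mu_gV_2\,\partial_\tau^{2g-3}+\text{lower derivatives},$$
with a numerical constant $\mu_g$.

To find $\mu_g$, take $V=g/z+V_2z^2$ with $V_2$ constant, and $B_0=e^{\omega\tau}$. Suppress the common factor $e^{\omega\tau}$. At $V_2=0$ the solution is
$$\Psi^0_\pm\propto\sqrt z\,I_{-g\pm1/2}(\omega z).$$
Truncating (12) leaves a defect proportional to $z^{g-1}\mathcal LB_0$ in the equation for $\Psi_+$. Since $\partial_z(\Psi_+\Psi_-^0-\Psi_-\Psi_+^0)$ has no residue, we find to first order in $V_2$
$$\mu_g\,\omega^{2g-3}=2\operatorname{Res}_{z=0}\,z^2\Psi_+^0\Psi_-^0.$$
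The product formula [17] is
$$I_a(y)I_b(y)=\sum_{j\geq0}\frac{(a+b+j+1)_j\,(y/2)^{a+b+2j}}{j!\,\Gamma(a+j+1)\,\Gamma(b+j+1)}.$$
The residue comes from $j=g-2$. It is a nonzero multiple of $(-g-1)_{g-2}$, which equals $1$ for $g=2$ and $(-g-1)(-g)\cdots(-4)$ for $g\geq3$. Thus $\mu_g\neq0$.

On each curve, $B_0$ therefore lies in a space of dimension $2g-3$. If it vanishes on both curves, (12) shows that the solution has the form (10) with $\nu_1=\nu_2=g$, and (11) makes it zero. So
$$\dim\mathcal M\leq2(2g-3).$$

For $g=2$ we can do better. The recursion gives $A_1=-\dot B_0/3$, $A_2=B_1=0$ and $B_3=-V_2B_0/3$. The condition at $k=4$ is then
$$2V_2\dot B_0+\dot V_2B_0=0,$$
so $V_2B_0^2$ is constant. But $B_0$ is meromorphic in $w$ at $w=0$, while $V_2$ has a pole of odd order there. Hence $B_0=0$ on both curves, and $\mathcal M=0$.

Finally put $N_j=m_j-1$. For integer $g$, (8) says that $N_j^2=0$ on $\mathcal E$, and (10) says that every element of $\mathcal E$ killed by $N_1$ and $N_2$ lies in $\mathcal M$. The map $\psi\mapsto N_1N_2\psi$ therefore sends $\mathcal F$ into $\mathcal M$. On its kernel, $\psi\mapsto(N_1\psi,N_2\psi)$ takes values in $\mathcal M\oplus\mathcal M$, and the kernel of this second map lies in $\mathcal M$. So $\dim\mathcal F\leq4\dim\mathcal M$, and altogether
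$$\mathcal F=0\quad(g\notin\mathbb Z\text{ or }g=2),\qquad\dim\mathcal F\leq8(2g-3)\quad(g=3,4,\ldots).\tag{13}$$

## 5 Fourier Modes and Bound States

We return to the original coordinates. Expand a solution of quasienergy $\epsilon$ as $\psi=\sum_n\psi_n(x)e^{-iE_nt}$, with $E_n=\epsilon+2n\alpha$. Let $\|\psi(x)\|$ be the $L^2$ norm over one period in $t$. Equation (2) becomes an evolution in $x$:
$$\partial_x\psi=\mathcal A\psi+W\psi,\qquad\mathcal A_n=\begin{pmatrix}iE_n&-g\\-g&-iE_n\end{pmatrix},\qquad W=(g-V)\sigma_1=O(e^{-2\beta|x|}).\tag{14}$$

The eigenvalues of $\mathcal A_n$ are $\pm ik_n$. For $k_n\neq0$ the corresponding projections are $\Pi_n^\pm=\frac12(1\pm\mathcal A_n/ik_n)$. There are three kinds of channel:

- Open channels have $|E_n|>g$ and $k_n=\operatorname{sgn}(E_n)\sqrt{E_n^2-g^2}=E_n+O(1/n)$. The upper sign is the right-moving wave.
- Closed channels have $|E_n|<g$ and $k_n=i\sqrt{g^2-E_n^2}$.
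- If some $|E_n|=g$, we call $\epsilon$ a *threshold*.

A *steady state* is a solution for which $\|\psi(x)\|$ is bounded. Let $\Pi$ be the sum of $\Pi_n^+$ over the finitely many closed channels. For $y\geq0$ we have $\|e^{y\mathcal A}\Pi\|\leq C$ and $\|e^{-y\mathcal A}(1-\Pi)\|\leq C(1+y)$. A steady state therefore satisfies, for $x\geq X$,
$$\psi(x)=\psi_\infty(x)+\int_X^xe^{(x-y)\mathcal A}\,\Pi W\psi\,dy-\int_x^\infty e^{(x-y)\mathcal A}(1-\Pi)W\psi\,dy,\tag{15}$$
where $\psi_\infty$ is a bounded free solution.

The open-channel coefficients of $\psi_\infty$, and of its analogue at $-\infty$, are the asymptotic amplitudes. We normalize them to unit flux, and write $c_n^\pm$ for those going out to $\pm\infty$. Since $\int_0^T(|R|^2-|L|^2)\,dt$ is independent of $x$, the total outgoing and incoming fluxes are equal.

For a bound state, (14) makes $\|\psi(x)\|$ comparable across each unit interval, so $\|\psi(x)\|\to0$. A bound state is thus a steady state whose amplitudes all vanish.

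Suppose now that all amplitudes of a steady state are $O(e^{-\sigma|E_n|})$ for some $\sigma>\pi/2\beta$. We show that it is regular.

Choose $\pi/2\beta<\sigma'<\sigma$, and consider the complex region
$$\operatorname{Re}x\geq X,\qquad|s\pm\xi|<\sigma'.$$
We use the Banach space of holomorphic functions of quasienergy $\epsilon$ there, normed by the supremum of their $L^2$ norms over horizontal periods in $t$. It contains $\psi_\infty$, because
$$|e^{\pm ik_nx-iE_nt}|\leq Ce^{E_n(s\mp\xi)}.$$

In (15), take the second integral along a horizontal ray. Take the first, which involves only finitely many Fourier coefficients, along $X\to X+i\xi\to x$. The integral operator then has norm $O(e^{-2\beta X})$, both on this space and on bounded functions of real $x\ge X$. For large $X$, its Neumann series gives a holomorphic extension of $\psi$. The same argument works for $\operatorname{Re}x\leq-X$.

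Next we evolve inward in $x$. The value at $(x_0,t_0)$ is determined on a real triangle
$$\{(x_0+y,\;t_0+y'):|y'|\leq y\leq Y\}$$
whose base lies in the far region. It depends holomorphically on $(x_0,t_0)$ as long as the triangle avoids the poles.

The inequalities defining $\mathcal T$ imply $|s|+|\xi|<\pi/2\beta$, so this extends $\psi$ to all of $\mathcal T$. The extension agrees with the one constructed on the far left, since both agree on the real plane.

On the real $(\hat x,t)$ plane through $P$, the poles satisfy $\alpha|\sinh\beta\hat x|=\beta|\sin\alpha t|$. This implies $|\hat x|<|t|$ or $\hat x=0$. Triangles opening to the right from $\hat x=|t|>0$, or to the left from $-\hat x=|t|>0$, therefore avoid the poles, and so do their small complex translates. This gives the four required neighborhoods, and $\psi\in\mathcal F$.

In particular, all bound states lie in $\mathcal F$, and (13) proves the bound-state assertions in I. If the inequality in II failed, the amplitudes would decay at some rate $\sigma>\pi/2\beta$. The steady state would then be regular, and hence zero. This proves the inequality.

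Escape of wave packets follows by a version of the standard argument of [18]. Let $U(t)$ be the unitary time evolution and $U_0(t)$ its massless version. Each interaction in the Dyson series reverses the direction of propagation, so one time integration can be exchanged for a spatial integration. The term of order $j\geq1$ then has a kernel supported in $|x-y|\leq t$ and bounded by $g^jt^{j-1}/(j-1)!$.

Let $\theta_a$ be the indicator function of $|x|<a$. It follows that $\theta_a(U-U_0)$ is Hilbert–Schmidt, uniformly on bounded time intervals. A massless wave crosses $|x|<a$ in time $2a$, so for each positive integer $M$,
$$\int_0^{MT}\|\theta_aU(t)f\|^2\,dt\leq4a\|f\|^2+\langle f,\mathcal C_Mf\rangle,$$
with $\mathcal C_M$ compact.

Take $f$ orthogonal to the bound states, apply this inequality to $U(T)^{jM}f$, and average over $j$. By Wiener's theorem the compact term averages to zero. Dividing by $MT$ and letting $M\to\infty$ gives
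$$\lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}dt\int_{-a}^adx\,\psi^\dagger\psi=0,$$
which completes I.

## 6 Scattering Solutions and Pair Production

Let $\epsilon$ not be a threshold. The outgoing Green's operator $G$ acts in channel $n$ by convolution with
$$G_n(x)=\begin{cases}e^{ik_nx}\,\Pi_n^+,&x>0,\\-e^{-ik_nx}\,\Pi_n^-,&x<0.\end{cases}$$
Steady states with a given incoming free wave $\psi_{\rm in}$ are precisely the solutions of
$$(1-GW)\psi=\psi_{\rm in}\tag{16}$$
in the space where $e^{-\beta|x|}\|\psi(x)\|$ is square integrable. Apart from the incoming wave itself, their outgoing amplitudes are proportional to $\int e^{\mp ik_nx}\Pi_n^\pm(W\psi)_n\,dx$.

The operator $(GW)^2$ is compact. To see this, let $G^0$ be the massless Green's operator. Since
$$|G_n-G_n^0|\leq C\,\frac{1+|x|}{1+|n|},$$
the operator $(G-G^0)W$ is Hilbert–Schmidt. Now $G^0$ integrates each chiral component along its own light ray, while $W$ exchanges the components. So $(G^0W)^2$ integrates along both null directions and has a kernel in both $x$ and $t$.

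Folding $t$ into one period produces a sum over intermediate points spaced by $T/2$ in $x$, which converges because $W$ decays. The resulting kernel is $O(e^{-2\beta|y|})$ in the source position $y$, and is also Hilbert–Schmidt.

Thus $1-GW$ is Fredholm of index zero. We shall use the analytic Fredholm theorem [19]: a holomorphic Fredholm family on a connected domain in $\mathbb C$ that is invertible at one point has a meromorphic inverse.

Suppose first that $g\notin\mathbb Z$ or $g=2$. A solution of the homogeneous equation has no incoming flux, and hence no outgoing flux. It is regular and therefore zero, so $1-GW$ is invertible.

Following the complex translation method of [20], replace $W$ by $W(x+x_0,t)$. This gives a holomorphic Fredholm family for $|\operatorname{Im}x_0|<\pi/2\beta$. Real shifts of $x_0$ act by similarity transformations. The discrete set where invertibility fails is thus invariant under real shifts, so it is empty.

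If $\psi_{\rm in}$ has finitely many waves, the solution of the translated equation (16) is holomorphic throughout this strip. Its outgoing amplitudes are $c_n^\pm e^{\pm ik_nx_0}$, first for real $x_0$ and then by continuation. They are bounded in $n$ for each $x_0$. Hence $c_n^\pm=O(e^{-\sigma|E_n|})$ for every $\sigma<\pi/2\beta$, which completes II.

Now allow any $g>0$, and send in one wave of unit flux and energy $E=\epsilon$. We take $E$ into the upper half-plane, choosing $\operatorname{Im}k_n>0$ and factoring out $e^{-iEt}$. The operator $G$ is holomorphic there, and continues slightly across the real axis away from thresholds. Compactness of $(GW)^2$ persists by analyticity.

Because $\operatorname{Im}k_n\geq\operatorname{Im}E$, we have $\|GW\|\to0$ as $\operatorname{Im}E\to\infty$. So $(1-GW)^{-1}$ is meromorphic. In particular, the scattering solution exists and is unique for all but countably many real $|E|>g$.

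In the incoming vacuum the negative-energy modes are filled. The pair production rate is the outgoing positive-energy flux that they generate, given by the usual Floquet scattering formula [21]:
$$\Gamma=\sum_{\text{two sides of incidence}}\int_{-\infty}^{-g}\frac{dE}{2\pi}\sum_{n:\,E_n>g}\left(|c_n^+(E)|^2+|c_n^-(E)|^2\right).\tag{17}$$
By (3), $\Gamma=0$ at $g=1$.

For the converse we continue the amplitudes in $E$ from below the mass gap to above it. This needs some care, because the incoming wave grows exponentially when $E$ is near the gap. Take incidence from the left.

As $x\to-\infty$, $W$ is a convergent power series in $e^{2\beta x}$ whose coefficients are trigonometric polynomials in $t$. Equation (14) has a formal solution
$$e^{ik_0x-iEt}\sum_{j\geq0}e^{2j\beta x}f_j(t),\qquad f_0=\binom{g}{i(E-k_0)},$$
in which each $f_j$ is a trigonometric polynomial. Finding its $n$th harmonic requires inverting $ik_0+2j\beta-\mathcal A_n$, whose determinant is
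$$4ij\beta k_0+4j^2\beta^2+E_n^2-E^2.$$
For $j\geq1$ this is nonzero at real $|E|>g$. The $f_j$ are therefore meromorphic in $E$.

Truncate the series at sufficiently high order, and multiply it by a smooth cutoff equal to one for $x<-1$ and zero for $x>0$. Call the result $\psi_{\rm a}$. For $\operatorname{Im}E<1$, its error $f=(\mathcal A+W-\partial_x)\psi_{\rm a}$ is $O(e^{-2\beta|x|})$. Then
$$\psi=\psi_{\rm a}+\psi_{\rm b},\qquad\psi_{\rm b}=(1-GW)^{-1}Gf$$
is an exact solution. For real $|E|>g$ it is the scattering solution, up to normalization. Its amplitudes with $n\neq0$ are nonzero multiples of
$$\int e^{\mp ik_nx}\,\Pi_n^\pm(f+W\psi_{\rm b})_n\,dx.\tag{18}$$

Fix $n$ with $2n\alpha>2g+2$. Then $E_n>g+1$ for all real $E>-g-1$, so $\operatorname{Im}k_n<\beta$ in a thin strip above this half-line. The integrals (18) converge there. They define meromorphic functions, which continue across the real points with $|E|>g$ that are not thresholds.

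Suppose $\Gamma=0$. By (17), these functions vanish on the interval $-g-1<E<-g$, and hence identically. A positive-energy incoming wave therefore produces no outgoing wave with $2n\alpha>2g+2$.

Equation (2) is real, and complex conjugation reverses all energies while preserving directions of propagation. So $\Gamma=0$ also prevents a positive-energy wave from producing any negative-energy wave.

Consequently, for all but countably many $E>g$, the scattering solution has only finitely many nonzero amplitudes. By section 5 it is regular. Solutions with distinct quasienergies are linearly independent, so $\mathcal F$ is infinite-dimensional. This contradicts (13) unless $g=1$, and III is proved.

## 7 Conclusions

For every sine-Gordon breather, the supersymmetric coupling is the only nonzero coupling at which the fermion vacuum does not radiate. This establishes the expectation of [1] for the exact background, and rules out accidental cancellations in pair production at special couplings or frequencies. It also distinguishes the breather from a single static kink, whose potential $g\tanh x$ is reflectionless at every integer $g$.

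For noninteger couplings and for $g=\pm2$, no bound state survives at any quasienergy. The emitted amplitudes fall off at the exponential rate $\pi/2\beta$, which is independent of $g$ and equals the distance from real spacetime to the crossing point of the poles. Flux conservation also clarifies the steady-state picture: an outgoing flux cannot sustain itself, and must be fed by incoming waves such as those of the Dirac sea.

One case remains open. For integers $|g|\geq3$ we have proved that pairs are produced and that bound states are finite in number, but not that they are absent. Excluding them appears to require information beyond the neighborhood of a single crossing point. We have also treated the breather as a fixed background, and have not estimated the lifetimes of the levels that dissolve.

## References

1. A. Rout and B. Altschul, *Bound States and Particle Production by Breather-Type Background Field Configurations*, arXiv:2410.09273.
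2. R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).
3. Y. Brihaye and T. Delsate, arXiv:0803.1458.
4. P. M. Saffin, arXiv:1612.02014.
5. J. G. F. Campos and A. Mohammadi, arXiv:2106.04712.
6. S. Alameda-Calvo, J. J. Blanco-Pillado and A. García Martín-Caro, arXiv:2509.26501.
7. R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **12**, 2443 (1975).
8. G. V. Dunne and M. Thies, arXiv:1308.5801.
9. S. Ferrara, L. Girardello and S. Sciuto, Phys. Lett. B **76**, 303 (1978).
10. J. Denzler, Commun. Math. Phys. **158**, 397 (1993); Trans. Amer. Math. Soc. **349**, 4053 (1997).
11. B. Birnir, H. P. McKean and A. Weinstein, Commun. Pure Appl. Math. **47**, 1043 (1994).
12. O. Costin, J. L. Lebowitz, C. Stucchio and S. Tanveer, J. Math. Phys. **51**, 015211 (2010).
13. J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. **103**, 177 (1986); O. A. Chalykh, M. V. Feigin and A. P. Veselov, Commun. Math. Phys. **206**, 533 (1999).
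14. J. Leray, Bull. Soc. Math. France **85**, 389 (1957).
15. J. Milnor, *Dynamics in One Complex Variable*, 3rd ed. (Princeton, 2006), §9.
16. I. N. Vekua, *New Methods for Solving Elliptic Equations* (North-Holland, 1967).
17. NIST Digital Library of Mathematical Functions, Eq. 10.31.3.
18. V. Enss and K. Veselić, Ann. Inst. H. Poincaré A **39**, 159 (1983).
19. S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances* (AMS, 2019), Appendix C.
20. J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971), where the method is developed for dilations.
21. M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 205320 (2002).
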